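\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6truecm]{geometry}

\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}_f}

\title[Improved energy bounds: a short proof]{A short proof of the improved energy bounds for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco and Buttazzo proved quantitative stability for the potentials which maximize or minimize the energy of $-\Delta+V$, under an $L^p$ constraint on $V$ or on $1/V$. We give a short and self-contained proof of both results. By completing a square, we bound the energy gap of the minimization problem from below by the deficit in a single H\"older inequality. This also removes the decay assumption on the source term, and it lowers the stability exponent from $2p(p+1)/(p-1)$ to the optimal value $\max\{2,p\}$.
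\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}
Fix an open set $\Omega\subset\mathbb{R}^N$, of finite or infinite measure. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $W^{1,2}_0(\Omega)$ for the completion of $C^\infty_0(\Omega)$ in the norm $\|\nabla u\|_2$. Fix also a nonzero element $f$ of the dual space $W^{-1,2}(\Omega)$. To a measurable potential $V:\Omega\to(-\infty,+\infty]$ we associate the functional
\[
F_V(u)=\frac12\int_\Omega|\nabla u|^2\,dx+\frac12\int_\Omega V\,u^2\,dx-\langle f,u\rangle
\]
and the {\it energy}
\[
\E(V)=\inf\left\{F_V(u)\ :\ u\in W^{1,2}_0(\Omega),\ \int_\Omega|V|\,u^2\,dx<+\infty\right\},
\]
with the convention $\infty\cdot0=0$. A minimizer solves $-\Delta u+Vu=f$ and is called the {\it state function} of $V$. For $1<p<\infty$, consider the two classes
\[
\mathcal{V}_1=\big\{V\ :\ \|V\|_p\le1\big\}\qquad\mbox{and}\qquad\mathcal{V}_2=\big\{V\ge0\ :\ \|1/V\|_p\le1\big\}.
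\]
Buttazzo, Gerolin, Ruffini and Velichkov \cite{BGRV} identified the maximizer $V_0$ of $\E$ in $\mathcal{V}_1$ and its minimizer $U_0$ in $\mathcal{V}_2$. Both are obtained from the functional
\begin{equation}\label{J}
J_q(u)=\frac12\int_\Omega|\nabla u|^2\,dx+\frac12\,\|u\|_q^2-\langle f,u\rangle,\qquad u\in X_q:=W^{1,2}_0(\Omega)\cap L^q(\Omega).
\end{equation}
Namely, let $v_0$ minimize $J_{2p/(p-1)}$, let $u_0$ minimize $J_{2p/(p+1)}$, and set $c_1=\|v_0\|_{2p/(p-1)}$ and $c_2=\|u_0\|_{2p/(p+1)}$. Then
\begin{equation}\label{optimal}
V_0=\left(\frac{|v_0|}{c_1}\right)^{2/(p-1)}\qquad\mbox{and}\qquad U_0=\left(\frac{|u_0|}{c_2}\right)^{-2/(p+1)}.
\end{equation}
We take \eqref{optimal} as a definition, since the optimality of these potentials will come out of the proof.

Brasco and Buttazzo \cite{BB} showed that a potential whose energy is almost optimal has to be close to $V_0$, respectively to $U_0$. Our purpose is to give a simpler proof of their two theorems.

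Questions of this kind were first studied for the ground state energy. There the optimization problem goes back to Keller \cite{Ke}, and its stability was proved by Carlen, Frank and Lieb \cite{CFL}; see \cite{Fr,MR} for other constraints. For the energy $\E$, we know of no proof of stability other than the one in \cite{BB}.

\subsection{Main results}
We set $p'=p/(p-1)$. Explicit constants for the next two statements are given in Theorems \ref{teo:max} and \ref{teo:min}.

\begin{theoA}[Stability of the maximizer]
There is $\sigma_1>0$, depending only on $p$ and $c_1$, such that every $V\in\mathcal{V}_1$ satisfies
\[
\E(V_0)-\E(V)\ge\sigma_1
\begin{cases}
\big\||V|^{p-2}\,V-V_0^{p-1}\big\|^2_{p'},&\mbox{if }p\ge2,\\[4pt]
\|V-V_0\|_p^2,&\mbox{if }1<p<2.
\end{cases}
\]
\end{theoA}

This is \cite[Theorem 4.3]{BB}. In the summary given in the introduction of \cite{BB} the two ranges of $p$ are interchanged. This must be a misprint: Proposition \ref{prop:sharp} shows that the interchanged statement is false for every $p\ne2$.

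\begin{theoB}[Stability of the minimizer]
There is $\sigma_2>0$, depending only on $p$ and $c_2$, such that every $V\in\mathcal{V}_2$ satisfies
\[
\E(V)-\E(U_0)\ge\sigma_2\left\|\frac1V-\frac1{U_0}\right\|_p^{\max\{2,p\}}.
\]
\end{theoB}

This contains \cite[Theorem B and Theorem 6.6]{BB}, see Remark \ref{oss:compare}. There the exponent is $2p(p+1)/(p-1)$, and for $|\Omega|=+\infty$ a further hypothesis is needed, either on the decay of $f$ or on the summability of $u_0$.

The main simplification concerns Theorem B. The proof in \cite{BB} compares $V$ with $U_0$ by passing through the state function of $V$. It uses a reduction to potentials saturating the constraint, a quantitative H\"older inequality, the Sobolev and Clarkson inequalities and, when $|\Omega|=+\infty$, pointwise decay estimates for $u_0$. We never estimate the state function of $V$. The equation for $u_0$ and the inequality $Vu^2-2hu\ge-h^2/V$ give at once
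\[
\E(V)-\E(U_0)\ge\frac{c_2^2}{2}\left(1-\int_\Omega\frac1V\,\Big(\frac1{U_0}\Big)^{p-1}dx\right).
\]
The bracket is the deficit in H\"older's inequality, and Taylor's formula bounds it from below. For Theorem A we start as in \cite{BB}, by testing with $v_0$, and reach a deficit of the same form. There the gain is smaller: we estimate the deficit on the whole unit ball, so no normalization or smallness assumption is needed.

The tools are classical. Our lower bound for the energy is an instance of the complementary energy principle of convex duality \cite{ET}; for duality in other stability problems, see \cite{Ca}. For unit vectors, and up to the value of one constant, Lemma \ref{lm:holder} is \cite[Theorem 3.1]{CFL}, where it is deduced from uniform convexity inequalities. We prove it directly by integrating Young's inequality with a remainder, a well-known device which appears in various forms in \cite{Al,BR,HO,LL}. What we add to \cite{BB} is the observation that the dual bound reduces Theorem B to this lemma.

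\subsection{Plan of the paper}
As in \cite{BB}, we take $N\ge3$. This only serves to ensure that $W^{1,2}_0(\Omega)$ embeds continuously in $L^1_{\rm loc}(\Omega)$. Whenever this embedding holds for $N=1,2$, the proofs are unchanged.

Section \ref{sec:prel} contains the two ingredients, a comparison of energies and the quantitative H\"older inequality. Theorem A follows in Section \ref{sec:max} and Theorem B in Section \ref{sec:min}, where we also treat the state functions. The Appendix, which is not used in these proofs, shows that the exponents are optimal.

\section{Preliminaries}\label{sec:prel}

For $1<r<\infty$ we set $\phi_r(t)=|t|^{r-2}\,t$, with $\phi_r(0)=0$. The inverse of $\phi_r$ is $\phi_{r'}$.

Let $1<q<\infty$, $q\ne2$. The functional \eqref{J} is continuous, coercive and strictly convex on the reflexive space $X_q$, so it has a unique minimizer $z$. Since $f\neq0$, there is $\varphi\in C^\infty_0(\Omega)$ with $\langle f,\varphi\rangle>0$. Then $J_q(t\varphi)<0$ for small $t>0$, and thus $z\ne0$. We put
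\[
c=\|z\|_q>0,\qquad P=\left(\frac{|z|}{c}\right)^{q-2},\qquad h=c\,\phi_q\left(\frac zc\right)\in L^{q'}(\Omega),
\]
where $P=+\infty$ on $\{z=0\}$ if $q<2$. Observe that $h=Pz$ and $\int_\Omega h\,z\,dx=c^2$. The Euler--Lagrange equation of $J_q$ is
\begin{equation}\label{EL}
\int_\Omega\nabla z\cdot\nabla\varphi\,dx+\int_\Omega h\,\varphi\,dx=\langle f,\varphi\rangle,\qquad\mbox{for every }\varphi\in X_q.
\end{equation}

\begin{prop}[Comparison of energies]\label{prop:compare}
With the notation above, $\E(P)=J_q(z)$ and
\begin{align}
\E(V)-\E(P)&\le\frac12\left(\int_\Omega V\,z^2\,dx-c^2\right),&&\mbox{if }\int_\Omega|V|\,z^2\,dx<+\infty,\label{upper}\\
\E(V)-\E(P)&\ge\frac12\left(c^2-\int_{\{z\ne0\}}\frac{h^2}{V}\,dx\right),&&\mbox{if }V\ge0.\label{lower}
\end{align}
\end{prop}

\begin{proof}
It is enough to prove both inequalities with $J_q(z)$ in place of $\E(P)$. Indeed, for $V=P$ both right-hand sides vanish, and this gives $\E(P)=J_q(z)$.

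The first inequality is just $\E(V)\le F_V(z)$. For the second, let $V\ge0$ and let $u\in X_q$ satisfy $\int_\Omega Vu^2\,dx<+\infty$. Expanding $|\nabla u|^2$ around $\nabla z$ and using \eqref{EL} with $\varphi=u-z$, we find
\begin{equation}\label{identity}
F_V(u)-J_q(z)=\frac12\,\|\nabla(u-z)\|_2^2+\frac12\left(c^2+\int_\Omega\big(Vu^2-2\,h\,u\big)\,dx\right).
\end{equation}
The last integrand is nonnegative on $\{z=0\}$, and it is at least $-h^2/V$ on $\{z\ne0\}$. This is still true where $V=0$, trivially, and where $V=+\infty$, since there $u=0$ almost everywhere. Hence $F_V(u)-J_q(z)$ is not smaller than the right-hand side of \eqref{lower}.

It remains to remove the restriction $u\in L^q(\Omega)$. Given $u\in W^{1,2}_0(\Omega)$, choose $\varphi_n\in C^\infty_0(\Omega)$ converging to $u$ and set $u_n=\max\{-|u|,\min\{\varphi_n,|u|\}\}$. Then $u_n\to u$ in $W^{1,2}_0(\Omega)$, because $\max$ and $\min$ are continuous operations on this space. Since $|u_n|\le|\varphi_n|$ we have $u_n\in X_q$, and since $|u_n|\le|u|$ we have $\limsup_nF_V(u_n)\le F_V(u)$. So the same lower bound holds for $u$.
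\end{proof}

To state the second ingredient, we set
\[
\vartheta(r)=\max\{2,r\},\qquad\kappa_r=\begin{cases}(r-1)/4,&\mbox{if }1<r<2,\\ 2^{2-r}/r,&\mbox{if }r\ge2.\end{cases}
\]

\begin{lm}[Quantitative H\"older inequality]\label{lm:holder}
Let $1<r<\infty$ and let $\|a\|_r\le1$, $\|b\|_r\le1$. Then the deficit $\delta=1-\int_\Omega a\,\phi_r(b)\,dx$ satisfies
\[
\delta\ge\kappa_r\,\|a-b\|_r^{\vartheta(r)}\qquad\mbox{and}\qquad\delta\ge\kappa_{r'}\,\|\phi_r(a)-\phi_r(b)\|_{r'}^{\vartheta(r')}.
\]
\end{lm}

\begin{proof}
The deficit is unchanged when $(r,a,b)$ is replaced by $(r',\phi_r(b),\phi_r(a))$, so the second estimate follows from the first. To prove the first, consider the remainder in Young's inequality,
\[
D(s,t)=\frac{|s|^r}{r}+\frac{|t|^r}{r'}-s\,\phi_r(t)=\int_t^s\big(\phi_r(\tau)-\phi_r(t)\big)\,d\tau.
\]
The bounds on the norms give $\delta\ge\int_\Omega D(a,b)\,dx$.
\vskip.2cm\noindent
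{\it Case $r\ge2$.} Among intervals of a given length, the integral of $\phi_r'(\tau)=(r-1)|\tau|^{r-2}$ is smallest on the one centered at the origin. Thus $|\phi_r(\tau)-\phi_r(t)|\ge2^{2-r}|\tau-t|^{r-1}$. It follows that $D(s,t)\ge\kappa_r|s-t|^r$, and we integrate over $\Omega$.
\vskip.2cm\noindent
{\it Case $1<r<2$.} Let $M=\max\{|a|,|b|\}$, so that $\int_\Omega M^r\,dx\le2$. At a point where $M>0$, we have $\phi_r'\ge(r-1)M^{r-2}$ almost everywhere on $[-M,M]$, whence $D(a,b)\ge\frac{r-1}{2}\,M^{r-2}\,|a-b|^2$. H\"older's inequality with exponents $2/(2-r)$ and $2/r$ now yields
\[
\|a-b\|_r^2\le\left(\int_\Omega M^r\,dx\right)^{(2-r)/r}\int_{\{M>0\}}M^{r-2}\,|a-b|^2\,dx\le2\cdot\frac{2\,\delta}{r-1}.\qedhere
\]
\end{proof}

\section{Stability for maximization problems}\label{sec:max}

Here we use Section \ref{sec:prel} with $q=2p/(p-1)$. Thus $z=v_0$, $c=c_1$ and $P=V_0$. By \eqref{optimal},
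\begin{equation}\label{relmax}
\|V_0\|_p=1,\qquad v_0^2=c_1^2\,V_0^{p-1}.
\end{equation}

\begin{teo}[Stability of maximal potentials]\label{teo:max}
For every $V\in\mathcal{V}_1$,
\[
\E(V_0)-\E(V)\ge\frac{c_1^2}{2}\,\max\left\{\kappa_p\,\|V-V_0\|_p^{\vartheta(p)},\ \kappa_{p'}\,\big\||V|^{p-2}\,V-V_0^{p-1}\big\|_{p'}^{\vartheta(p')}\right\}.
\]
\end{teo}

\begin{proof}
Since $v_0^2\in L^{p'}(\Omega)$, we may use \eqref{upper}. By \eqref{relmax}, it reads
\[
\E(V_0)-\E(V)\ge\frac{c_1^2}{2}\left(1-\int_\Omega V\,V_0^{p-1}\,dx\right).
\]
Apply Lemma \ref{lm:holder} with $r=p$, $a=V$ and $b=V_0$.
\end{proof}

Theorem A follows by keeping the first term in the maximum when $p<2$, and the second when $p\ge2$.

\section{Stability for minimization problems}\label{sec:min}

Now we take $q=2p/(p+1)$. Thus $z=u_0$, $c=c_2$ and $P=U_0$. The function $W_0:=1/U_0=(|u_0|/c_2)^{2/(p+1)}$ satisfies
\begin{equation}\label{relmin}
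\|W_0\|_p=1,\qquad h^2=c_2^2\left(\frac{|u_0|}{c_2}\right)^{2(p-1)/(p+1)}=c_2^2\,W_0^{p-1}.
\end{equation}

\subsection{Stability of the potentials}
The following is Theorem B, with $\sigma_2=c_2^2\,\kappa_p/2$.

\begin{teo}[Stability of minimal potentials]\label{teo:min}
For every $V\in\mathcal{V}_2$,
\[
\E(V)-\E(U_0)\ge\frac{c_2^2}{2}\,\kappa_p\left\|\frac1V-\frac1{U_0}\right\|_p^{\vartheta(p)}.
\]
\end{teo}

\begin{proof}
By \eqref{relmin}, inequality \eqref{lower} reads
\[
\E(V)-\E(U_0)\ge\frac{c_2^2}{2}\left(1-\int_\Omega\frac1V\,W_0^{p-1}\,dx\right).
\]
Apply Lemma \ref{lm:holder} with $r=p$, $a=1/V$ and $b=W_0$.
\end{proof}

\begin{oss}\label{oss:compare}
Since $\|1/V-1/U_0\|_p\le2$, the estimate remains true with any exponent $\beta\ge\vartheta(p)$, once the constant is multiplied by $2^{\vartheta(p)-\beta}$. This applies to the exponent $\beta=2p(p+1)/(p-1)$ of \cite{BB}, which is larger than $2p$.

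When $|\Omega|=+\infty$, the source terms in \cite[Theorem B]{BB} belong to $L^r(\Omega)$ with $r>N/2$ and are $O(|x|^{-\alpha})$ at infinity with $\alpha>1+N/2$. They therefore lie in $L^{2N/(N+2)}(\Omega)\subset W^{-1,2}(\Omega)$, and Theorem \ref{teo:min} covers them. The condition $f\ne0$ is implicit in \cite{BB}: otherwise all nonnegative potentials have zero energy.
\end{oss}

\subsection{Stability of the state functions}
The same two ingredients also control the state functions. In \cite[Proposition 6.9]{BB} the next estimate is obtained with the energy gap raised to the power $(p-1)/(2p)$, under the summability assumption on $u_0$.

\begin{prop}
Let $u$ be the state function of $V\in\mathcal{V}_2$, and let $q=2p/(p+1)$. Then
\[
\E(V)-\E(U_0)\ge\frac12\,\|\nabla(u-u_0)\|_2^2+\frac{\kappa_q}{2}\,\|u-u_0\|_q^2.
\]
\end{prop}

\begin{proof}
Set $t=\|u\|_q$. By H\"older's inequality, $t^2\le\|1/V\|_p\int_\Omega Vu^2\,dx\le\int_\Omega Vu^2\,dx$, so $u\in X_q$. Write $u=t\,a$ and $u_0=c_2\,b$ with $\|a\|_q=\|b\|_q=1$. By \eqref{identity} and Lemma \ref{lm:holder},
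\[
\begin{split}
\E(V)-\E(U_0)-\frac12\,\|\nabla(u-u_0)\|_2^2&\ge\frac12\,(t-c_2)^2+t\,c_2\left(1-\int_\Omega a\,\phi_q(b)\,dx\right)\\
&\ge\kappa_q\,\Big[(t-c_2)^2+t\,c_2\,\|a-b\|_q^2\Big].
\end{split}
\]
The square bracket is at least $\|u-u_0\|_q^2/2$, because $\|u-u_0\|_q\le|t-c_2|+\min\{t,c_2\}\,\|a-b\|_q$.
\end{proof}

\appendix
\section{Sharpness of the exponents}

We treat the two problems together. For $a\ge0$ with $\|a\|_p=1$, let
\[
\begin{array}{llll}
b=V_0,&c=c_1,&\mathcal{G}(a)=\E(V_0)-\E(a)&\mbox{in the maximization problem},\\[3pt]
b=W_0,&c=c_2,&\mathcal{G}(a)=\E(1/a)-\E(U_0)&\mbox{in the minimization problem}.
\end{array}
\]
The examples below parallel the discussion of sharpness for H\"older's inequality in \cite[Section 3]{CFL}. They work for every $\Omega$ and every $f\ne0$.

\begin{prop}\label{prop:sharp}
Let $\sigma,\gamma>0$. If $\mathcal{G}(a)\ge\sigma\,\|a-b\|_p^\gamma$ for all $a$ as above, then $\gamma\ge\max\{2,p\}$. If $\mathcal{G}(a)\ge\sigma\,\|a^{p-1}-b^{p-1}\|_{p'}^\gamma$ for all such $a$, then $\gamma\ge\max\{2,p'\}$.
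\end{prop}

\begin{proof}
In each problem we use the half of Proposition \ref{prop:compare} that was not needed for stability. For the maximization problem this is \eqref{lower}, with $h^2=c^2\,b^{p+1}$. For the minimization problem it is \eqref{upper}, with $z^2=c^2\,b^{p+1}$. In both cases, if $a$ is bounded below by a positive multiple of $b$, we get
\begin{equation}\label{reverse}
\mathcal{G}(a)\le\frac{c^2}{2}\left(\int_{\{b>0\}}\frac{b^{p+1}}{a}\,dx-1\right).
\end{equation}
We test this on two families, with $\varepsilon\to0^+$.
\vskip.2cm\noindent
{\it A diffuse perturbation.} Choose a hyperplane which bisects the measure $b^p\,dx$, and let $\chi=\pm1$ on its two sides. The function $a=(1+\varepsilon\chi)^{1/p}\,b$ has unit norm, and \eqref{reverse} gives
\[
\mathcal{G}(a)\le\frac{c^2}{4}\Big[(1+\varepsilon)^{-1/p}+(1-\varepsilon)^{-1/p}-2\Big]=O(\varepsilon^2).
\]
On the other hand, $\|a-b\|_p\sim\varepsilon/p$ and $\|a^{p-1}-b^{p-1}\|_{p'}\sim\varepsilon/p'$. Hence $\gamma\ge2$ in both statements.
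\vskip.2cm\noindent
{\it A concentrated perturbation.} Choose a ball $B\subset\Omega$ so small that $\|b\|_{L^p(B)}\le\varepsilon/2$, and define $a\ge0$ by
\[
a^p=(1-\varepsilon^p)\,b^p+\varepsilon^p\,\frac{1_B}{|B|}.
\]
Then $\|a\|_p=1$ and $a\ge(1-\varepsilon^p)^{1/p}\,b$, so $\mathcal{G}(a)=O(\varepsilon^p)$ by \eqref{reverse}. Since $\|a\|_{L^p(B)}\ge\varepsilon$, the triangle inequality on $B$ gives
\[
\|a-b\|_p\ge\frac\varepsilon2,\qquad\|a^{p-1}-b^{p-1}\|_{p'}\ge(1-2^{1-p})\,\varepsilon^{p-1}.
\]
Hence $\gamma\ge p$ in the first statement and $\gamma\ge p'$ in the second.
\end{proof}

\end{document}
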